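\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\Col}{\textnormal{\textsc{Collapse}}}
\newcommand{\Rem}{\textnormal{\textsc{Remove}}}

\title{Single-exponential algorithms for the temporal hybridization number of arbitrary sets of phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether $m$ phylogenetic trees on $n$ leaves are displayed by a temporal network with at most $k$ reticulations. For binary trees, the best known running time has exponential factor $5^k$. We lower this factor to $3.67^k$, and to $4.24^k$ with polynomial space. We then remove the assumption that the trees are binary, and solve the problem for any number of trees of any out-degree in $2^{O(k)}\poly(n,m)$ time. This answers two questions of Borst, van Iersel, Jones and Kelk. Finally, we show that the exponent $O(k)$ cannot be replaced by $o(k)$ unless the Exponential Time Hypothesis fails.
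\end{abstract}

\section{Introduction}

Different parts of a genome often support different evolutionary trees. One cause is reticulation, in which a lineage inherits from more than one parent. A phylogenetic network records such events as vertices with several incoming arcs. A parsimonious explanation of a set of gene trees is then a network that displays all of them with few reticulations.

Computing the minimum number $k$ of reticulations is NP-hard for two binary trees~\cite{BS}. That case can be solved in $O(3.18^kn)$ time~\cite{WBZ}. More generally, the problem is fixed parameter tractable (FPT) when the number of trees or their out-degree is bounded~\cite{IKS}. If the network must be tree-child, any number of binary trees can be handled in $O((8k)^k\poly(n,m))$ time~\cite{IJJMZ}.

This paper is about \emph{temporal} networks: tree-child networks that can be dated so that the parents of each reticulation coexist. Humphries, Linz and Semple~\cite{HLS} characterized the temporal hybridization number of binary trees by cherry picking sequences. Deciding whether such a sequence exists is already NP-hard for two trees~\cite{DIKL}. Borst, van Iersel, Jones and Kelk~\cite{BIJK} used the characterization to obtain a running time of $O(5^k nm)$ for any number of binary trees, and $O(6^kk!\,kn^2)$ for two non-binary trees. To our knowledge these bounds have not been improved. The same authors asked whether two non-binary trees can be handled in $O(c^k\poly(n))$ time, and whether the problem is FPT for more than two non-binary trees.

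We improve the bound for binary trees and answer both questions positively. For any number of binary trees we give an algorithm that takes $O((2+\sqrt5)^knm)=O(4.24^knm)$ time and polynomial space (Theorem~\ref{thm:branch}). With exponential space we reach $O(3.67^k\poly(n,m))$ time (Theorem~\ref{thm:binary}). For an arbitrary set of trees we obtain $2^{O(k)}\poly(n,m)$ time (Theorem~\ref{thm:general}). Under the Exponential Time Hypothesis (ETH), this is optimal up to the constant in the exponent (Theorem~\ref{thm:eth}).

Several ingredients come from earlier work. Our two branching rules for binary trees adapt those of~\cite{BIJK}; the gain comes from applying them depth-first along the dependencies between picks. To list subproblems we adapt the agreement forest branching of Whidden, Beiko and Zeh~\cite{WBZ}. Combining a search tree with a table of small subproblems is Robson's memorization technique~\cite{Rob}. For non-binary trees we use the partial order on leaves of Piovesan and Kelk~\cite{PK}, and a variant of the common chains used in kernelization~\cite{IKS}.

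Section~\ref{sec:prelim} contains the definitions. Sections~\ref{sec:branch} and~\ref{sec:table} treat binary trees. Section~\ref{sec:general}, which is independent of these two, treats arbitrary trees. The lower bound is proved in Section~\ref{sec:eth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}

A \emph{tree on $X$} is a rooted tree with leaf set $X$ in which each internal vertex has at least two children. Throughout, $T=\{\T_1,\dots,\T_m\}$ is a set of trees on $X$, and $n=|X|$. For $S\subseteq X$, the restriction $\T|S$ is the subtree spanned by $S$, with vertices that have one child suppressed. We regard its vertices as vertices of $\T$. We write $S-x$ for $S\setminus\{x\}$.

A \emph{cluster} is the set of leaves below an internal vertex, so it has at least two elements. A tree \emph{refines} $\T$ if it has all clusters of $\T$. Two leaves are \emph{siblings} if they have the same parent, whatever other children that parent has. In a binary tree, a pair of siblings is a \emph{cherry}.

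\begin{obs}\label{obs:sib}
Two leaves of $S$ are siblings in $\T|S$ if and only if every cluster $C$ of $\T$ with $|C\cap S|\ge2$ contains both or neither of them. In particular, siblings remain siblings when other leaves are deleted.
\end{obs}

Two leaves are \emph{twins in $S$} if they are siblings in every $\T_i|S$. Exchanging twins does not change any of these trees.

\subsection{Temporal networks}

A \emph{network} is a rooted acyclic digraph with leaf set $X$. Every other non-root vertex either has one parent and at least two children, or is a \emph{reticulation}, with at least two parents and one child. A network is \emph{tree-child} if every non-leaf vertex has a child that is not a reticulation. A tree-child network is \emph{temporal} if its vertices can be given times that are equal along arcs entering reticulations and strictly increase along all other arcs.

A network $\N$ \emph{displays} a tree if it contains a subdivision of a binary refinement of that tree. Let $r(\N)$ be the sum of $d^-(v)-1$ over all reticulations $v$, where $d^-$ denotes in-degree. Let $h_t(T)$ be the minimum of $r(\N)$ over temporal networks that display all trees of $T$, or $\infty$ if there is none.

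\medskip
\noindent\textbf{Temporal Hybridization}\\
\textbf{Instance}: A set $T$ of trees on $X$ and an integer $k$.\\
\textbf{Question}: Is $h_t(T)\le k$?

\subsection{Cherry picking sequences}

\begin{defn}
A \emph{cover} of $x$ in $S$ is a subset of $S-x$ that contains a sibling of $x$ in each $\T_i|S$. If $x$ has a cover, it can be \emph{picked}, which replaces $S$ by $S-x$. The \emph{weight} $w(x)$ of this pick is the minimum size of a cover minus one. A \emph{cherry picking sequence} (CPS) for $S$ is an ordering of $S$ in which all leaves but the last can be picked in turn. Its weight is the total weight of these picks.
\end{defn}

A pick has weight zero exactly when the leaf has a twin. Otherwise we call the pick, and the leaf, \emph{positive}. For binary trees the minimum cover of $x$ consists of its \emph{neighbors}, the leaves with which it forms a cherry in some tree. No CPS has weight above $nm$, so we assume $k\le nm$.

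\begin{thm}[{\cite[Theorems 1 and 2]{HLS}}]\label{thm:hls}
If all trees in $T$ are binary, then $h_t(T)$ is the minimum weight of a CPS for $X$, and is infinite if there is no CPS.
\end{thm}

The extension to non-binary trees is also considered in~\cite{BIJK}. We include a proof for the definitions used here.

\begin{lem}
Theorem~\ref{thm:hls} holds for arbitrary trees.
\end{lem}
\begin{proof}
By Observation~\ref{obs:sib}, a CPS for binary refinements of the trees is a CPS for $T$ of no larger weight. Conversely, take a CPS for $T$ with minimum covers, and build a refinement of each $\T_i$ by adding the leaves in reverse order. When $x$ is added, choose a sibling $y$ of $x$ in $\T_i|S$ from its cover, and replace $y$ by the cherry $\{x,y\}$. Each cluster of $\T_i|S$ contains both or neither of $x,y$, so the result refines $\T_i|S$. The sequence is a CPS of no larger weight for these binary refinements.
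\end{proof}

\begin{lem}\label{lem:twin}
If $x$ and $y$ are twins in $S$ and $S$ has a CPS, then some minimum weight CPS for $S$ starts with $x$.
\end{lem}
\begin{proof}
Take an optimal CPS. By symmetry, $x$ precedes $y$. Move $x$ to the front, where it has weight zero. Any leaf that had $x$ in its cover can use $y$ instead.
\end{proof}

\section{A branching algorithm for binary trees}\label{sec:branch}

In this section and the next, all trees are binary. For $x\in S$, let $x^i$ be the highest vertex of $\T_i$ whose only descendant in $S$ is $x$. Let $\sib_i(x)$ be the other child of the parent of $x^i$. A vertex is \emph{collapsed} if at most one leaf of $S$ is below it.

If $S$ is obtained from $X$ by picks, then both children of an uncollapsed vertex have descendants in $S$. Picking $x$ collapses exactly one vertex $v_i(x)$ of each $\T_i$, namely the parent of its cherry. We say that $x$ \emph{loses} to its neighbor at $v_i(x)$.

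Fix a CPS $s$. On its leaves other than the last, let $\prec$ be the partial order generated by putting $y\prec x$ whenever $v_i(y)$ is a proper descendant of $v_i(x)$ for some $i$. An \emph{ideal} is a set closed downwards under $\prec$.

\begin{obs}\label{obs:order}
The leaves can be picked in any order that respects $\prec$, and each leaf then has the same neighbor in each tree as in $s$.
\end{obs}
\begin{proof}
By induction, both children of $v_i(x)$ are collapsed when the turn of $x$ comes. The leaf that remains below a child $u$ is the unique leaf below $u$ that does not lose at or below $u$. This leaf does not depend on the order.
\end{proof}

Suppose an ideal has been picked and $a,c$ are now twins. Then one of them is a minimal unpicked element, of weight zero. We may assume that it is whichever we prefer, by exchanging the names $a,c$ in the rest of $s$. This changes neither the order nor the weights, and we do so without further comment.

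Algorithm~\ref{alg:main} maintains the current set $S$. A \emph{run} chooses one alternative at each branching and pays the indicated cost. It is abandoned if an instruction cannot be carried out. The call $\Rem(u,J)$ guesses that the leaf surviving below $u$ is positive and loses at the parent of $u$. It then picks only what has to precede this leaf. Thus every new guess concerns an earlier pick than all pending guesses, and we never have to guess the order of two pending picks.

\begin{algorithm}[ht]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Collapse}{$u$}\Comment{$u$ is a vertex of $\T_i$}
\While{$u$ is not collapsed}
\State take a cherry $\{a,c\}$ of $\T_i|S$ below $u$
\If{$a$ and $c$ are twins} pick $a$
\Else
\State take $j$ such that $\{a,c\}$ is not a cherry of $\T_j|S$
\State name $a,c$ so that $c$ is not below $\sib_j(a)$
\State \textbf{branch:} (1) $\Rem(c^i,\{i\})$ at cost 2
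\State \phantom{\textbf{branch:}} (2) $\Rem(\sib_j(a),\{j\})$ at cost 2
\State \phantom{\textbf{branch:}} (3) $\Rem(a^i,\{i,j\})$ at cost 3
\EndIf
\EndWhile
\EndProcedure
\Procedure{Remove}{$u,J$}\Comment{$u$ is a vertex of $\T_i$, and $i\in J$}
\State $\Col(u)$; $x\gets$ the leaf of $S$ below $u$; $Y\gets\emptyset$
\For{each $l\in\{1,\dots,m\}$, first $i$, then the rest of $J$, then the others}
\Repeat
\State $\Col(\sib_l(x))$; $y\gets$ the leaf of $S$ below $\sib_l(x)$
\If{$l\in J$ or $y\in Y$} add $y$ to $Y$
\Else\ \textbf{branch:} add $y$ to $Y$ at cost 1, or $\Rem(y^l,\{l\})$ at cost 2
\EndIf
\Until{$y\in Y$}
\EndFor
\State pick $x$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Proof of correctness}

Let $u$ be a vertex of $\T_i$. We say that $\Rem(u,J)$ is a \emph{correct call for $x$} if $x$ is positive in $s$ and unpicked, and $u$ is the child of $v_i(x)$ above $x$. If $J=\{i,j\}$, we also require that $v_j(x)$ is the current parent of $x$ in $\T_j|S$, and that $x$ loses to different leaves in $\T_i$ and $\T_j$. The cost of a call of $\Rem$ includes the cost $|J|+1$ of invoking it.

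Put $\kappa(x)=w(x)+2$ for positive leaves of $s$ and $\kappa(x)=0$ for the others, and extend $\kappa$ additively to sets. When the ideal $I$ has been picked, put
\[
\gamma(z)=\kappa(\{y\notin I: y\preceq z\}).
\]

\begin{lem}\label{lem:run}
Suppose an ideal $I$ has been picked and $z$ is an unpicked leaf other than the last. Then $\Col(v_i(z))$, and every correct call for $z$, has a run of cost $\gamma(z)$ that picks exactly the leaves $y\preceq z$ outside $I$. During this run the picked leaves always form an ideal, and all calls of $\Rem$ are correct.
\end{lem}
\begin{proof}
We use induction along $\prec$, treating $\Rem$ before $\Col$ for each $z$.

Consider a correct call for $z$. After its first line, $x=z$. During the loop for $\T_l$, the parent of $x$ is $v_l(x)$ or a descendant of it. So the calls of $\Col$ pick only predecessors of $x$. Let $y$ be the resulting neighbor. If $x$ loses to $y$ here, we add $y$ to $Y$. This is always the case when $l\in J$, and also when $y\in Y$, because the members of $Y$ are picked after $x$.

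Otherwise $y$ loses to $x$, and $y\prec x$. In $\T_i$, the leaf $x$ stays in a cherry with a member of $Y$ until it is picked. Hence the neighbor of $y$ in $\T_i$ is not $x$. So $y$ is positive and $\Rem(y^l,\{l\})$ is correct. When all trees have been treated, $x$ is a minimal unpicked element and $Y$ is its set of neighbors. Apart from its subcalls, the call costs $|J|+1+(|Y|-|J|)=\kappa(x)$.

Now consider $\Col(v_i(z))$. Let $e\in\{a,c\}$ be the leaf that loses at the parent of the chosen cherry, so $e\preceq z$. If $a,c$ are twins, we may assume $e=a$. Otherwise we find a correct branch as follows.
\begin{itemize}
\item If $e=c$ and $c$ is positive, branch (1) is correct.
\item If $e=a$ and $a$ loses at its current parent in $\T_j$, branch (3) is correct, since $c$ is not below $\sib_j(a)$.
\item In the remaining cases, either $e=a$ and $a$ loses higher up in $\T_j$, or $e=c$ has weight zero and so loses to $a$ at their lowest common ancestor in $\T_j$. Either way $v_j(e)$ is a proper ancestor of the current parent of $a$, and $a$ does not lose at that parent. So some leaf $b\prec e$ below $\sib_j(a)$ loses to $a$ there. When $b$ is picked, $\{a,c\}$ is still a cherry in $\T_i$. Hence $b$ is positive, and branch (2) is correct.
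\end{itemize}
For both procedures, the run picks only leaves $y\preceq z$, keeps an ideal, and ends when $z$ is picked. Each positive leaf $y$ is picked by its own call of $\Rem$, which contributes $\kappa(y)$ to the cost.
\end{proof}

\subsection{Runtime analysis}

Let $\varphi=(1+\sqrt5)/2$. Then $\varphi^{-1}+\varphi^{-2}=1$ and $2\varphi^{-2}+\varphi^{-3}=1$. So if runs are abandoned when their cost exceeds $D$, the sum of $\varphi^{-\mathrm{cost}}$ over the leaves of the search tree is at most one. The search tree therefore has $O(\varphi^D)$ nodes.

\begin{thm}\label{thm:branch}
\textsc{Temporal Hybridization} for binary trees can be solved in $O((2+\sqrt5)^knm)$ time and polynomial space.
\end{thm}
\begin{proof}
Explore, depth-first, all runs of cost at most $3k$ of $\Col$ on the root of $\T_1$. Accept if one of them yields a CPS of weight at most $k$. Since $\kappa(x)\le3w(x)$, this is correct by Lemma~\ref{lem:run}. There are $O(\varphi^{3k})$ nodes, and $\varphi^3=2+\sqrt5$.

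Between two branchings no call of $\Rem$ is started. So each loop over the trees, except possibly the last, ends with one of fewer than $n$ picks. A pick or a twin test takes $O(m)$ time. Cherries are found by post-order traversals which, apart from one unfinished traversal, visit only vertices that become collapsed before the next branching and their children. Hence each node takes $O(nm)$ time.
\end{proof}

\section{A faster algorithm for binary trees}\label{sec:table}

Near the bottom of the search tree, many nodes represent the same subproblem. We will stop the search at cost $2.7k$ and finish with a table. Throughout this section, $s$ is a fixed CPS of weight at most $k$.

\subsection{Shortening the search}

Simply interrupting Algorithm~\ref{alg:main} is not enough, since most of the cost might have been spent on pending calls. We avoid this by guessing where to start.

A \emph{stage} runs either $\Col$ on the root of $\T_1$, or $\Rem(u,\{1\})$ for some vertex $u$ of $\T_1$. It may be interrupted at any moment, and its pending calls are then discarded. Let $\mathcal A$ be the collection of pick sequences produced by at most eight consecutive stages of total cost at most $2.7k$. There are polynomially many choices for the starting calls and the moments of interruption. So $\mathcal A$ can be listed in $O(\varphi^{2.7k}\poly(n,m))$ time.

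\begin{lem}\label{lem:stage}
Some sequence in $\mathcal A$ picks an ideal $I$ of $s$ such that either only one leaf remains, or
\[
\kappa(I\cup Q)\ge 2.688k-2
\]
for a set $Q$ of at most eight positive leaves outside $I$.
\end{lem}
\begin{proof}
Add an element $\top$ above all others, with $\kappa(\top)=0$, whose call is $\Col$ on the root. If $\gamma(\top)\le2.7k$, one stage suffices.

Otherwise, let $d$ denote the unspent budget. We maintain an unpicked element $z$, either $\top$ or a positive leaf, that satisfies $\gamma(z)>d$ and is strictly below all members of $Q$. Initially $z=\top$ and $Q=\emptyset$. Before each stage, replace $z$ by a minimal such element below or equal to it. Then $\gamma(y)\le d$ for all unpicked positive $y\prec z$. All calls below are run as in Lemma~\ref{lem:run}.

If some such $y$ has $\gamma(y)\ge d/2$, run a correct call for $y$ to completion. This at least halves $d$, and it decreases $\gamma(z)$ and $d$ by the same amount.

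Otherwise start the call for $z$, and put $z$ in $Q$ unless $z=\top$. Regard each complete subcall of $\Rem$ as a single step. Stop before the first step that would exceed the budget; there is one, since $\gamma(z)>d$. If this step costs at most two, less than two units remain and we stop altogether. If not, it is a call for some $y\prec z$, and the remaining budget $d'$ satisfies $d'<\gamma(y)<d/2$. Continue with $y$ in place of $z$.

No leaf has its call started twice, so the cost spent is at most $\kappa(I\cup Q)$. After at most eight stages, the unspent budget is at most $\max\{2,2.7k/256\}$.
\end{proof}

\subsection{Listing the subproblems}

The \emph{signature} of $S$ is the set $\{(x^1,\dots,x^m):x\in S\}$. Sets with the same signature have the same restricted trees up to a common renaming of the leaves. They still have equal signatures after corresponding leaves are removed. If $a,c$ are twins in $S$, then $S-a$ and $S-c$ have the same signature.

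\begin{lem}\label{lem:cherries}
If $S$ has no twins, then for any CPS for $S$ the number of cherries of $\T_1|S$ is at most the sum of $w(x)+1$ over the positive leaves $x$.
\end{lem}
\begin{proof}
For a cherry $\{a,c\}$ of $\T_1|S$, consider the first picked leaf $x$ that has $a$ or $c$ as a neighbor. Until then the parents of $a$ and $c$ do not change in any tree. If $x\in\{a,c\}$, then $x$ is positive because $a,c$ are not twins. Otherwise $x$ is positive because its neighbor in $\T_1$ lies outside $\{a,c\}$. Charge the cherry to the pair formed by $x$ and a neighbor in $\{a,c\}$. Different cherries are disjoint, so they are charged to different pairs.
\end{proof}

\begin{lem}\label{lem:list}
For $W\ge1$, one can list in $O(W\poly(n,m))$ time a family $\mathcal B$ of subsets of $X$ with the following property. Let $S^*$ be a set without twins, obtained from $X$ by picks of which $j$ are positive, and let $\T_1|S^*$ have $t$ cherries. If $3^j\,4.5^t\le W$, then some member of $\mathcal B$ has the signature of $S^*$.
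\end{lem}
\begin{proof}
\emph{The procedure.} Start with $S=X$ and repeat the following. While there are twins, remove one of them. If all cherries of $\T_1|S$ have been \emph{frozen}, output $S$. Otherwise take an unfrozen cherry $\{a,c\}$ of $\T_1|S$. A \emph{pendant subtree} is a subtree hanging below the path from $a$ to $c$ in some $\T_l|S$. Let $Z$ be the union of the leaf sets of all pendant subtrees. Branch as follows, giving each branch the indicated \emph{share}.
\begin{enumerate}
\item[(A)] If two pendant subtrees have different leaf sets: delete $a$ (share $1/3$), delete $c$ ($1/3$), delete $Z$ ($1/9$), or freeze the cherry ($2/9$).
\item[(B)] Otherwise, name $a,c$ so that some $\T_l|S$ contains the subtree $((a,Z),c)$. Delete $a$ ($1/3$), delete $Z$ ($1/3$), or freeze the cherry ($2/9$).
\end{enumerate}
Abandon a run when the product of its shares falls below $1/W$. The shares at a branching sum to at most one, so there are $O(W)$ nodes.

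\emph{Reductions.} A \emph{reduction} of $S$ is a sequence of operations that ends in a set with the signature of $S^*$. An operation either \emph{deletes} an arbitrary leaf, or \emph{merges} a leaf into a twin, which removes the former. We may choose which twin survives a merge. Let $\mu(S)$ be the least number of deletions in a reduction of $S$. Then $\mu(X)\le j$.

Call a vertex \emph{upper} if at least two leaves of $S^*$ are below it. The final set of a reduction has no twins. It has a leaf below each child of an upper vertex, and at most one leaf below any vertex that is not upper. Since twins remain twins when other leaves are removed, we also have:
\begin{quote}
$(*)$ If a reduction of $S$ removes all of $Z'$ and merges no leaf outside $Z'$ into a leaf of $Z'$, then omitting the removals of $Z'$ gives a reduction of $S\setminus Z'$.
\end{quote}
Applying $(*)$ to whichever of two twins is removed first shows that removing a twin does not increase $\mu$.

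\emph{The correct branch.} If the parent of $\{a,c\}$ in $\T_1|S$ is upper, we freeze the cherry. It is then a cherry of the final set of every reduction, so this happens at most $t$ times. Otherwise we show that some deletion branch, of share $3^{-q}$, decreases $\mu$ by at least $q$. Take an optimal reduction and consider the first operation that removes $a$ or $c$. Neither leaf takes part in an earlier merge, because they form a cherry in $\T_1$.

If this operation deletes $a$, or deletes $c$ in case (A), apply $(*)$ to that leaf.

Suppose it merges $a$ and $c$. Then all of $Z$ was removed earlier. No earlier merge joins a leaf inside a pendant subtree with a leaf outside it. Partition $Z$ into classes according to which pendant subtrees a leaf lies in. The last leaf of each class is deleted. There are at least two classes in case (A), and one in case (B). Apply $(*)$ to $Z$.

Finally, suppose it deletes $c$ in case (B). If $a$ is deleted before it takes part in a merge, apply $(*)$ to $a$. So assume otherwise. The parent of $c$ in $\T_l|S$ is not upper, as $c$ is deleted. Hence the final set has at most one leaf of $Z\cup\{a\}$. While $a$ is present, a leaf of $Z$ can have a twin only in $Z\cup\{a\}$. If $a$ takes part in a merge, then at the first such merge either $Z$ is already gone, or the partner is the last leaf of $Z$ and we let $a$ survive. If $a$ takes part in no merge, it is in the final set, and so no leaf of $Z$ is. In all cases $(*)$ applies to $Z$. In $S\setminus Z$ the leaves $a,c$ are twins, so the deletion of $c$ can be counted as a merge. Thus $\mu(S\setminus Z)\le\mu(S)-1$.

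These choices have product of shares at least $3^{-j}(2/9)^t\ge 1/W$. When all cherries are frozen, all internal vertices of $\T_1|S$ are upper. A reduction can then remove no leaf, so $S$ has the signature of $S^*$.
\end{proof}

\subsection{Runtime analysis}

\begin{thm}\label{thm:binary}
\textsc{Temporal Hybridization} for binary trees can be solved in $O(3.67^k\poly(n,m))$ time.
\end{thm}
\begin{proof}
Compute $\mathcal B$ for $W=6.75^9\cdot3.66^k$. Form an acyclic digraph on the signatures of its members. An arc corresponds to picking a leaf and then picking twins until there are none, and its length is the weight of the first pick. Compute the distance from each node to the signature of a single leaf. For each sequence in $\mathcal A$, pick twins until there are none and look up the resulting signature. Accept if the weight of the sequence plus the distance is at most $k$. Since $\varphi^{2.7}<3.667$, the running time is as stated. Acceptance implies that a CPS of weight at most $k$ exists.

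Conversely, take $I$ and $Q$ from Lemma~\ref{lem:stage}; we may assume that more than one leaf remains. Complete $I$ in an order respecting $\prec$, picking twins whenever there are any. It suffices to show that each set $S^*$ without twins that arises satisfies $3^j4.5^t\le W$. By Lemma~\ref{lem:cherries}, with products taken over positive leaves,
\[
3^j4.5^t\le\prod_{x\in I}3\;\prod_{x\notin I}4.5^{w(x)+1}.
\]
For $w\ge1$ put $F(w)=20.25^w\,6.75^{-(w+2)/3}$. We have
\[
3\le F(w),\qquad 4.5^{w+1}\le6.75\,F(w),\qquad 4.5^{w+1}\le20.25^w,
\]
since equality holds at $w=1$ and the right-hand sides grow faster. Use these inequalities for $I$, for $Q$ and for the other leaves, respectively. This gives
\[
3^j4.5^t\le6.75^8\cdot20.25^k\cdot6.75^{-\kappa(I\cup Q)/3}
\le6.75^9\,(20.25\cdot6.75^{-0.896})^k\le W.\qedhere
\]
\end{proof}

\section{Constructing temporal networks from arbitrary trees}\label{sec:general}

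We now allow any number of trees of any out-degree. There are two new difficulties. Computing the weight of a pick is a hitting set problem. Moreover, a leaf that is far from every cherry may have to be picked early, before its cover becomes more expensive.

We first partition the leaves into $O(k)$ chains. We then show that an optimal CPS consists of $O(k)$ intervals of these chains, and that $O(k)$ bits suffice to locate the intervals.

By Lemma~\ref{lem:twin} we assume that $X$ has no twins and that $n\ge2$. A \emph{cluster} now means a cluster of any tree in $T$.

\subsection{Chains}

Write $a\to b$ if $a\ne b$ and every cluster containing $a$ contains $b$. As there are no twins, this is a strict partial order. If $a\to b$, we call $(b,a)$ a \emph{link}. A cluster \emph{cuts} this link if it contains $b$ but not $a$. Every link is cut by some cluster. Let $\beta(b,a)$ be the union of the clusters that cut it.

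\begin{defn}
Links $(b,a)$ and $(b',a')$ are \emph{compatible} if $b\ne b'$, $a\ne a'$, and at least one of $b'\notin\beta(b,a)$ and $b\notin\beta(b',a')$ holds. A set of pairwise compatible links partitions $X$ into paths, called \emph{chains}. We call this a \emph{chain partition}.
\end{defn}

We order each chain from bottom to top, with $b$ below $a$ for each of its links $(b,a)$, and write $b^+=a$. A cluster meets each chain in an initial segment. Two links cut by the same cluster are incompatible, which gives the following.

\begin{obs}\label{obs:cut}
If a cluster cuts a link of one chain, then every other chain is contained in the cluster or disjoint from it.
\end{obs}

\begin{lem}\label{lem:chains}
In polynomial time one can find a chain partition with at most $12k$ chains, or conclude that $h_t(T)>k$.
\end{lem}
\begin{proof}
Suppose there is a CPS of weight at most $k$, and fix a minimum cover for each pick. A leaf is \emph{used} once it has occurred in a cover.

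Consider a pick of $b$ from $S$ with cover $\{a\}$. We claim that $a\to b$ if $a$ is unused. Indeed, a cluster $C$ containing $a$ but not $b$ has $C\cap S=\{a\}$. The last leaf of $C$ picked earlier then had $a$ as its only sibling in some tree, so $a$ is used. Symmetrically, $b\to a$ if $b$ is unused. So at least one of the two is used. By exchanging their names in the rest of the sequence, we may assume that $b$ is used. If $a$ is unused, call $(b,a)$ a \emph{good} link.

Count the used leaves that are still present. Positive picks add at most $2k$ in total. Picks that give good links leave the count unchanged, and each other pick of weight zero lowers it by one. The final count is one, so there are at most $2k-1$ picks of the last kind. Hence there are at least $n-3k$ good links.

If a cluster cuts a good link $(b,a)$, then $b$ is the last leaf of that cluster in the CPS. Also, a leaf becomes used only once. So the good links are pairwise compatible, and they form at most $3k$ chains.

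Call a link $(b,a)$ \emph{tight} if $a'\to a$ for every $a'\ne a$ with $a'\to b$. Each leaf $b$ is the lower end of at most one tight link. Suppose a good link $(b,a)$ is not tight, with witness $a'$. Then $a'$ lies in another chain, and some cluster $C$ containing $a'$ cuts $(b,a)$. By Observation~\ref{obs:cut}, $C$ contains the top $t$ of the chain of $a'$. We have $t\to b$, and all $z$ with $t\to z$ lie in $C$. So $b$ is the last leaf of $\{z:t\to z\}$ in the CPS, and $t$ determines $b$. Thus at most $3k$ good links are not tight.

We have shown that some $n-6k$ tight links are pairwise compatible. The algorithm computes all $N\le n$ tight links and a maximal matching in their incompatibility graph, and it discards the matched links. The matching has at most $N-n+6k$ edges. So at least $N-2(N-n+6k)\ge n-12k$ pairwise compatible links remain. If fewer remain, then $h_t(T)>k$.
\end{proof}

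From now on we fix a chain partition with $g\le12k$ chains.

\subsection{Computing weights}

\begin{lem}\label{lem:cover}
Given $x\in S\subseteq X$, one can find a minimum cover of $x$ in $S$, or decide that there is none of size at most $k+1$, in $2^{g+k}\poly(n,m)$ time.
\end{lem}
\begin{proof}
Restrict all chains to $S-x$. Let $P_i$ be the set of siblings of $x$ in $\T_i|S$. It is obtained from the cluster of the parent of $x$ by removing smaller clusters. Hence $P_i$ meets each chain in an interval. By Observation~\ref{obs:cut}, there is at most one chain in which this interval is non-empty and misses the top. Call it the \emph{special} chain of $P_i$.

Guess the number $n_K$ of cover elements in each chain $K$; there are at most $2^{g+k+1}$ possibilities. Put $n_K$ tokens on the top of $K$. While some $P_i$ contains no token, take its special chain, and move the lowest token above $P_i$ down to the highest leaf of $P_i$ in that chain. Reject the guess if this is impossible. Tokens only move down, so the process ends in polynomial time. If it does not reject, the tokens occupy a cover of size at most $\sum_K n_K$.

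Let $Y$ be a cover with the guessed numbers. We claim that in each chain the $r$-th lowest token is always at least as high as the $r$-th lowest element of $Y$. Suppose $P_i$ has no token, and let $y\in Y\cap P_i$ have rank $r$ in its chain. The token of rank $r$ is then above $P_i$, so this chain is special and the move is possible. The moved token has rank at most $r$, keeps its rank, and ends at least as high as $y$. So the claim is preserved and the guess is not rejected.
\end{proof}

\subsection{The structure of an optimal sequence}

For a leaf $b$ that is not a top, let $A(b)$ be the set of chains, other than its own, that meet $\beta(b,b^+)$. For a top let $A(b)=\emptyset$. Suppose $b<a$ are the two lowest leaves of $S$ in some chain. By Observations~\ref{obs:sib} and~\ref{obs:cut},
\begin{equation}\label{eq:slide}
a,b\text{ are twins in }S\iff S\text{ meets no chain in }A(c),\text{ for all }c\text{ with }b\le c<a.
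\end{equation}
In this case we call picking $b$ a \emph{slide}. A slide does not empty a chain, so it has no effect on which slides are possible in other chains. A set is \emph{stuck} if no slide is possible. In particular, $S_0=X$ is stuck.

Assume $h_t(T)\le k$. We construct an optimal CPS in rounds $i=1,\dots,L$. Round $i$ starts from a stuck set $S_{i-1}$ and picks a leaf $x_i$, called a \emph{move}. It then performs slides, one chain at a time, until it reaches a stuck set $S_i$. Slides preserve optimality by Lemma~\ref{lem:twin}.

The move is chosen as follows. If $S_{i-1}$ has no twins, take the first leaf of an optimal CPS for $S_{i-1}$; it is positive. If there are twins $x,y$ and one of them is a top, take that one. If neither is a top, then by compatibility we may assume $y\notin\beta(x,x^+)$, and we take $x$. In this last case, every cluster that cuts $(x,x^+)$ meets $S_{i-1}$ only in $x$. So $x$ is the lowest leaf of $S_{i-1}$ in its chain, and $S_{i-1}$ meets no chain in $A(x)$. Since $S_{i-1}$ is stuck, $x^+$ has already been picked.

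It follows that
\begin{equation}\label{eq:nonlow}
\text{a leaf picked while it is not lowest in its chain is a positive move or a top.}
\end{equation}
Every move is therefore positive, a top, or directly below a leaf of one of these two kinds. Hence $L\le2(k+g)$.

Call a leaf \emph{marked} if it is a move, or if it is the lowest leaf of its chain in some $S_i$ with $0\le i\le L$. Let $M$ be the set of marked leaves. It contains the last leaf of the CPS and both ends of every chain.

\begin{lem}\label{lem:marked}
We have $|M|\le7(k+g)$. Each maximal unmarked interval of a chain is picked by consecutive slides in a single round.
\end{lem}
\begin{proof}
Suppose that in round $i$ the lowest leaf $b$ changes in a chain that does not contain $x_i$. Then $b$ and the next leaf of $S_{i-1}$ in the chain are twins in $S_{i-1}-x_i$ but not in $S_{i-1}$. So some cluster meets $S_{i-1}$ in exactly $\{b,x_i\}$, and $b$ belongs to every cover of $x_i$. Thus at most $w(x_i)+2$ chains change their lowest leaf in round $i$. This gives $|M|\le L+g+(k+2L)\le7(k+g)$.

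Unmarked leaves are picked by slides. If $c$ and $c^+$ are unmarked, then $c^+$ becomes lowest when $c$ slides. It is not lowest at the end of that round, so it slides next.
\end{proof}

Let $G$ be the set of chains. For an injective map $\theta:G\to\{1,2,\dots\}$, define the \emph{height} of a leaf $p$ by $h(p)=\max\{\theta(K):K\in A(p)\}$, with $h(p)=0$ if $A(p)=\emptyset$.

\begin{defn}
A set $B\subseteq X$ is \emph{admissible} if, for some $\theta$, all its leaves have positive height and every $p\notin B$ satisfies the following conditions within its chain:
\begin{enumerate}
\item[(i)] $h(p)<h(q)$ for every $q\in B$ above $p$;
\item[(ii)] $h(p)\le h(q)$ for the nearest $q\in B$ below $p$, if there is one.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:adm}
There is an admissible set $B\subseteq M$ such that each maximal marked interval of a chain contains a leaf of $B$ or the top of the chain.
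\end{lem}
\begin{proof}
Let $\theta(K)$ be the round in which $K$ becomes empty, or $L+1$ for the chain of the last leaf. Only a move can empty a chain, so $\theta$ is injective. After the move of round $i$, and in $S_i$, the right-hand side of \eqref{eq:slide} says that $h(c)\le i$ for $b\le c<a$.

Write a chain $K$, from bottom to top, as $R_0,D_1,R_1,\dots,D_t,R_t$, where the $R_j$ are the maximal marked intervals and the $D_j$ are the maximal unmarked ones. Let $\rho_j$ be the round in which $D_j$ is picked, and put $\rho_0=0$.

We claim that $\rho_0<\rho_1<\dots<\rho_t$. The sequence is non-decreasing and $\rho_1\ge1$. Suppose $\rho_j=\rho_{j+1}=\rho$. Then no leaf of $R_j$ is lowest in any $S_i$. So all of them are moves, made while $D_j$ is present, and they are positive by \eqref{eq:nonlow}. In round $\rho$, the last leaf of $D_j$ slides with the first leaf of $D_{j+1}$ as its twin. Hence the last leaf of $D_j$ and all leaves of $R_j$ have height at most $\rho$.

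Now postpone the picks of $R_j$ and perform them, from bottom to top, between $D_j$ and $D_{j+1}$. By \eqref{eq:slide} they become slides, and all other slides remain valid. Consider any other move $x_i$ with $i\le\rho$. The set $S_{i-1}$ contains the first leaf of $D_j$ and, as this leaf is unmarked, a lower leaf of $K$. Every cluster that meets $R_j$ contains both. By Observation~\ref{obs:sib}, adding $R_j$ to $S_{i-1}$ does not change which leaves of $S_{i-1}$ are siblings. So the cover of $x_i$ remains valid. The new CPS has smaller weight, a contradiction. This proves the claim.

For $1\le j\le t$, the stuck set $S_{\rho_j-1}$ contains $D_j$ and no leaf of $K$ below $R_{j-1}$. Its lowest leaf in $K$ is marked, so it lies in $R_{j-1}$, and it cannot slide. By \eqref{eq:slide}, some $q_j\in R_{j-1}$ has $h(q_j)\ge\rho_j$.

For $p\in K$, let $\tau(p)=\rho_j$, where $j$ is the number of leaves among $q_1,\dots,q_t$ that are strictly below $p$. Let $B$ consist of the leaves $p$, in all chains, with $h(p)>\tau(p)$. Each $q_j$ is in $B$, because $\tau(q_j)=\rho_{j-1}<\rho_j$. The leaves of $D_j$ slide in round $\rho_j$, so they are not in $B$. Condition (i) holds because $\tau$ is non-decreasing.

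For (ii), let $p\notin B$ have $\tau(p)=\rho_j$. If $j=0$, then $h(p)=0$. Otherwise, the nearest $q\in B$ below $p$ is $q_j$ or has $\tau(q)=\rho_j$. In both cases $h(q)\ge\rho_j\ge h(p)$.
\end{proof}

\subsection{Listing the admissible sets}

There are $g!$ orders that $\theta$ could induce, so we cannot guess $\theta$. We guess counts instead, in the spirit of the familiar fact that an acyclic orientation of a graph is determined by its in-degrees.

\begin{lem}\label{lem:decode}
A family containing all admissible sets of size at most $\ell$ can be listed in $2^{O(g+\ell)}\poly(n,m)$ time.
\end{lem}
\begin{proof}
Fix an admissible set $B$ with $|B|\le\ell$, and a corresponding $\theta$. We describe a polynomial-time procedure that reconstructs $B$ from $O(g+\ell)$ bits of advice. Trying all advice strings then proves the lemma.

We write $K$ for a chain whose leaves we are examining, and $a,c$ for chains viewed as elements of the sets $A(p)\subseteq G$. The \emph{owner} of $q\in B$ is the element of $A(q)$ with the largest value of $\theta$. Let $v_K(a)$ be the number of leaves of $B\cap K$ owned by $a$, and extend $v_K$ additively to subsets of $G$. Let $\nu(a)$ be the number of chains $K$ with $v_K(a)>0$. The advice starts with all the numbers $\nu(a)$, in unary.

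The procedure handles the elements of $G$ one at a time. For each $K$ it maintains a set $B_K\subseteq B\cap K$ and a map $f_K:B_K\to G$ with $f_K(q)\in A(q)$ and $|f_K^{-1}(a)|\le v_K(a)$. Between steps, equality holds for handled $a$, and $f_K^{-1}(a)$ is empty for the others. A maximal interval of $K\setminus B_K$ is \emph{open} if it contains a leaf of $B$. The advice tells which intervals are open, with one bit for each interval when it is created.

Call $U\subseteq G$ \emph{closed} for $K$ if, for all $q\in B_K$, $A(q)\cap U\ne\emptyset$ implies $f_K(q)\in U$. Let $U_K(a)$ be the smallest closed set containing $a$. Let $p_K(a)$ be the lowest leaf $p\in K\setminus B_K$ with $A(p)\cap U_K(a)\ne\emptyset$, if there is one.

\medskip
\noindent\emph{Claim 1. If $|f_K^{-1}(a)|<v_K(a)$, then $p_K(a)$ exists and belongs to $B$.}

Suppose not, and write $U=U_K(a)$. If $p=p_K(a)$ exists, let $D=\{c\in G:\theta(c)\le h(p)\}$. Otherwise let $D=G$. In both cases $U\cap D\ne\emptyset$.

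Let $q\in B\cap K$ be owned by an element of $U\cap D$. If $p$ exists, then $h(q)\le h(p)$, so $q$ is below $p$ by (i). Hence $q\in B_K$ in both cases. As $A(q)\subseteq D$ and $U$ is closed, $f_K(q)\in U\cap D$. There are $v_K(U\cap D)$ such leaves $q$. So they are all the leaves that $f_K$ maps into $U\cap D$, and $|f_K^{-1}(c)|=v_K(c)$ for every $c\in U\cap D$. It follows that $a\notin D$ and that $U\setminus D$ is closed. This contradicts the minimality of $U$.

\medskip
In the situation of Claim 1 we can add $p=p_K(a)$ to $B_K$. By the definition of $U_K(a)$, there are distinct $c_0=a,c_1,\dots,c_r$ and leaves $q_i\in B_K$ with $c_{i-1}\in A(q_i)$, $f_K(q_i)=c_i$ and $c_r\in A(p)$. Reassign each $q_i$ to $c_{i-1}$, and assign $p$ to $c_r$. This increases $|f_K^{-1}(a)|$ by one and changes no other count.

Say that $K$ \emph{wants} an unhandled element $a$ if $p_K(a)$ exists and lies in an open interval. By Claim 1, every $K$ with $v_K(a)>0$ wants $a$.

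\medskip
\noindent\emph{Claim 2. If $a$ is the unhandled element with the largest value of $\theta$ and $v_K(a)=0$, then $K$ does not want $a$.}

Let $V=\{c\in G:\theta(c)\ge\theta(a)\}$. Exactly $v_K(V)$ leaves $q\in B\cap K$ have $A(q)\cap V\ne\emptyset$. All of $V-a$ has been handled, so $f_K$ maps $v_K(V)$ leaves into $V$. These must be the same leaves. Hence $V$ is closed, and every leaf of $(B\cap K)\setminus B_K$ has height less than $\theta(a)$.

If $p=p_K(a)$ exists, then $h(p)\ge\theta(a)$, since $U_K(a)\subseteq V$. So $p\notin B$. If the interval of $p$ were open, the nearest leaf of $B$ above $p$, or the nearest one below $p$, would lie outside $B_K$. Its height would be less than $h(p)$, contradicting (i) or (ii).

\medskip
At each step the procedure takes the first unhandled $a$ that is wanted by exactly $\nu(a)$ chains. Such an element exists by Claim 2. For any such element, Claim 1 shows that the chains that want it are exactly those with $v_K(a)>0$. The procedure reads these numbers $v_K(a)$ in unary, and adds $v_K(a)$ leaves to each $B_K$ as described above. When all elements have been handled, $B_K=B\cap K$ for every $K$.

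The advice uses at most $g+\ell$ bits for $\nu$, at most $\ell$ bits for the numbers $v_K(a)$, and at most $g+2\ell$ bits for the open intervals.
\end{proof}

\subsection{The algorithm}

\begin{thm}\label{thm:general}
\textsc{Temporal Hybridization} can be solved in $2^{O(k)}\poly(n,m)$ time for any number of trees of any out-degree.
\end{thm}
\begin{proof}
Pick twins until there are none, and accept if one leaf remains. Otherwise compute a chain partition by Lemma~\ref{lem:chains}, or reject. Put $\ell=7(k+g)=O(k)$, and list the candidates for $B$ by Lemma~\ref{lem:decode}.

By Lemma~\ref{lem:adm}, $M$ is a union of intervals around leaves of $B$ and tops of chains. Using one such leaf for each maximal marked interval, we can describe $M$ by at most $2(\ell+g)$ non-negative integers with sum at most $\ell$. So we can list $2^{O(k)}$ sets of size at most $\ell$, each containing all tops, one of which is $M$ if $h_t(T)\le k$.

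For each candidate, partition $X$ into at most $2\ell$ \emph{blocks}: the single marked leaves and the maximal unmarked intervals. By dynamic programming over the subsets of blocks, find the least weight of a CPS that picks each block consecutively from bottom to top and has a marked last leaf. Weights are computed by Lemma~\ref{lem:cover}, discarding picks of weight above $k$. Accept if some CPS of weight at most $k$ is found.

By Lemma~\ref{lem:marked}, the candidate $M$ yields an optimal CPS. The number of candidates, the number of subsets and the time per weight are each $2^{O(k)}\poly(n,m)$.
\end{proof}

\section{A lower bound}\label{sec:eth}

The reduction below passes through the problem of finding a sparsest graph in which prescribed vertex sets induce connected subgraphs, known as subset interconnection design~\cite{DM}. We use the fact that, under ETH, \textsc{Vertex Cover} on a graph $(V,E)$ cannot be solved in $2^{o(|V|+|E|)}$ time~\cite{IPZ}.

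\begin{thm}\label{thm:eth}
Unless ETH fails, \textsc{Temporal Hybridization} cannot be solved in $2^{o(k)}\poly(n,m)$ time.
\end{thm}
\begin{proof}
Let $(V,E)$ be a graph whose minimum vertex cover has size $c$, and put $X=V\cup\{z,o_1,o_2\}$. Consider the sets $\{u,v\}$ and $\{z,u,v\}$ for $uv\in E$, and $\{u,o_1\}$ and $\{u,o_2\}$ for $u\in V\cup\{z\}$. For each such set $C$, let $T$ contain the tree whose only clusters are $C$ and $X$.

Given a CPS, join each picked leaf to the elements of a minimum cover. The number of edges of the resulting graph is the weight of the CPS plus $|V|+2$. Each set $C$ induces a connected subgraph, since every leaf of $C$ but the last has a later leaf of $C$ in its cover. So the graph contains $E$, the $2(|V|+1)$ prescribed edges at $o_1$ and $o_2$, and edges from $z$ to a vertex cover. Hence $h_t(T)\ge|E|+|V|+c$.

Conversely, first pick $z$, using a minimum vertex cover together with $o_1,o_2$. Next pick the vertices of $V$ in any order, each using its remaining neighbors in $(V,E)$ together with $o_1,o_2$. Finally pick $o_1$ using $o_2$. These sets are covers, because every $C$ avoids $o_1$ or $o_2$. Hence $h_t(T)\le|E|+|V|+c+1$.

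Apply the construction to two disjoint copies of a given graph, so that $c$ is even. Then $h_t(T)$ determines $c$. Since $h_t(T)=O(|V|+|E|)$, the theorem follows.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:general} and~\ref{thm:eth} determine the dependence on $k$ for arbitrary sets of trees, up to the constant in the exponent and assuming ETH. They do not determine the best base. The constant in Theorem~\ref{thm:general} is large, and we have not tried to optimize it. For binary trees we have no reason to believe that $3.67$ is optimal, and our lower bound uses non-binary trees.

We have not implemented the algorithms. Algorithm~\ref{alg:main} seems the most suitable for practice, because Theorem~\ref{thm:binary} needs exponential space and has a large polynomial factor.

Lemma~\ref{lem:adm} relies on each leaf being removed from all trees at once, which is specific to temporal networks. It would be interesting to know whether the method extends to the tree-child hybridization number, or to the unrestricted hybridization number of arbitrarily many non-binary trees, whose fixed parameter tractability is posed as an open problem in~\cite{IKS}.

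\begin{thebibliography}{11}

\bibitem{BS} M. Bordewich and C. Semple. Computing the minimum number of hybridization events for a consistent evolutionary history. \emph{Discrete Applied Mathematics}, 155:914--928, 2007.

\bibitem{BIJK} S. Borst, L. van Iersel, M. Jones and S. Kelk. New FPT algorithms for finding the temporal hybridization number for sets of phylogenetic trees. \emph{Algorithmica}, 84:2050--2087, 2022. arXiv:2007.13615.

\bibitem{DIKL} J. D\"ocker, L. van Iersel, S. Kelk and S. Linz. Deciding the existence of a cherry-picking sequence is hard on two trees. \emph{Discrete Applied Mathematics}, 260:131--143, 2019.

\bibitem{DM} D.-Z. Du and Z. Miller. Matroids and subset interconnection design. \emph{SIAM Journal on Discrete Mathematics}, 1:416--424, 1988.

\bibitem{HLS} P. J. Humphries, S. Linz and C. Semple. Cherry picking: a characterization of the temporal hybridization number for a set of phylogenies. \emph{Bulletin of Mathematical Biology}, 75:1879--1890, 2013.

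\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63:512--530, 2001.

\bibitem{PK} T. Piovesan and S. Kelk. A simple fixed parameter tractable algorithm for computing the hybridization number of two (not necessarily binary) trees. \emph{IEEE/ACM Transactions on Computational Biology and Bioinformatics}, 10:18--25, 2013.

\bibitem{Rob} J. M. Robson. Algorithms for maximum independent sets. \emph{Journal of Algorithms}, 7:425--440, 1986.

\bibitem{IJJMZ} L. van Iersel, R. Janssen, M. Jones, Y. Murakami and N. Zeh. A practical fixed-parameter algorithm for constructing tree-child networks from multiple binary trees. arXiv:1907.08474, 2019.

\bibitem{IKS} L. van Iersel, S. Kelk and C. Scornavacca. Kernelizations for the hybridization number problem on multiple nonbinary trees. \emph{Journal of Computer and System Sciences}, 82:1075--1089, 2016.

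\bibitem{WBZ} C. Whidden, R. G. Beiko and N. Zeh. Fixed-parameter algorithms for maximum agreement forests. \emph{SIAM Journal on Computing}, 42:1431--1466, 2013.

\end{thebibliography}

\end{document}
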